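\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eq}{\mathcal{E}}

\title{The Unique Outcome of Price Competition\\ under Limited Comparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two firms choose prices and price formats, and the formats determine how often consumers compare the prices. This model, due to Piccione and Spiegler, has been solved for special comparability structures. We solve it for all of them. Every Nash equilibrium, symmetric or not, yields the same profits and the same price distributions. The price distribution consists of finitely many bands, with comparisons more likely in cheaper bands, and every distribution of this form arises in some market. Profit can be computed to any accuracy by linear programming. It lies between $(1-v)/2$ and $\sqrt{1-v^2}/2$, where $v$ is the comparison probability that a firm can enforce, and both bounds are attained. Uniqueness extends to asymmetric duopolies and to any number of identical firms compared in pairs. It can fail once consumers compare three prices.
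\end{abstract}

\section{Introduction}

Banks, insurers and telephone companies decide both what to charge and how to present the charge. A consumer who is quoted a flat fee by one firm and a usage tariff by another may be unable to tell which is cheaper. A firm's choice of format therefore affects how much price competition it faces.

\citet{PS} model this interaction with a \emph{comparability structure}, a matrix that gives the probability of a price comparison for each pair of formats. They characterize equilibrium in two classes of structures. In \emph{weighted-regular} structures, some lottery over formats makes the comparison probability independent of the rival's format, and firms earn their max-min profit. In \emph{bi-symmetric} structures, the formats fall into two categories and the equilibrium can be computed directly. Outside the weighted-regular class, they show that symmetric equilibria yield more than the max-min profit. For a general structure, however, it has remained open how much firms earn, and even whether the model gives a single answer. The issue matters for policy, because a regulation that changes the matrix is evaluated by comparing equilibria before and after.

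We allow an arbitrary structure and consider all Nash equilibria. We ask \textit{(i) whether the structure determines profits and prices, and (ii) which profits and price distributions can arise.}

The answer to question (i) is yes. Theorem~\ref{thm:unique} shows that profits and price distributions are unique and that equilibrium strategies are interchangeable. It requires neither symmetry nor finitely many formats. The proof turns each equilibrium into an equilibrium of an all-pay contest, in which a firm's cost per unit of bid is its own profit. This alone does not give uniqueness, since equilibria with different profits would solve different contests. We link the two contests by letting a firm deviate to a rescaled copy of its strategy from the other equilibrium. Market shares sum to one, so two such deviations cannot both do badly, and the resulting inequalities force the profits to agree.

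For question (ii), Theorem~\ref{thm:bands} identifies the equilibrium price distributions exactly. They are obtained by joining finitely many distributions of the kind found by \citet{Varian}, with a comparison probability that falls as the price rises. Proposition~\ref{prop:lp} computes profit by a linear program. Theorem~\ref{thm:bounds} gives the exact worst case for consumers. If a firm can enforce comparison with probability $0.99$, the max-min profit is $0.005$, yet the equilibrium profit can be fourteen times as large.

\paragraph{Related Literature} The closest paper is \citet{PS}. The model, the max-min benchmark and the two solved classes are theirs, and our bands generalize their cutoff equilibria. \citet{CZ} study symmetric equilibria of an oligopoly with two frames. \citet{Carlin} orders formats by complexity. \citet{Spiegler14} extends weighted regularity to other forms of frame-dependent choice, and \citet{Spiegler16} surveys the field. To our knowledge, this literature contains no uniqueness theorem or characterization for general structures.

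When the pattern of comparisons is exogenous, more is known. \citet{Narasimhan} solves the asymmetric duopoly, and \citet{AV} treat general consideration sets. \citet{JR} show that a symmetric oligopoly has a unique equilibrium exactly when some consumers see two prices. Here the firms choose the pattern, and they may correlate it with their prices.

Our proofs use two existing ideas. The first is to divide each no-deviation constraint by the price and to add the resulting ``virtual demands'' against total demand. \citet{CHL} do this for pure prices under a platform's ranking rule, and Lemma~\ref{lem:virtual} is a version for mixed strategies. The second is that a two-player contest for a fixed prize is strategically zero-sum in the sense of \citet{MV}, so that its equilibria are interchangeable; see \citet{KP} and \citet{KL}. The latter also use the equality of the contestants' expenditures, of which \eqref{eq:balance} is an analogue. The kinship between models of sales and all-pay auctions is familiar from \citet{BKV}. The comparison of equilibria across different contests is the new step.

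Section~\ref{sec:model} presents the model and two lemmas. Section~\ref{sec:unique} answers question (i), and Section~\ref{sec:shape} answers question (ii). Section~\ref{sec:disc} treats more than two firms and explains the limits of the results.

\section{The Model}\label{sec:model}

Two firms, $i=1,2$, sell to a unit mass of consumers with unit demand and reservation value one. Costs are zero, and $j$ denotes the rival of $i$. The firms simultaneously choose actions $a_i=(p_i,x_i)$, consisting of a price $p_i\in[0,1]$ and a format $x_i$ from a compact metric space $X_i$. Firm $i$ earns $p_iD_i(a_i,a_j)$, where
\[
D_i(a_i,a_j)=
\begin{cases}
H_i(x_i,x_j), & p_i<p_j,\\
T_i(x_i,x_j), & p_i=p_j,\\
L_i(x_i,x_j), & p_i>p_j.
\end{cases}
\]
The three functions are continuous and satisfy $0\le L_i\le T_i\le H_i\le 1$. Every consumer buys from one of the firms:
\begin{equation}\label{eq:covered}
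D_1(a_1,a_2)+D_2(a_2,a_1)=1 .
\end{equation}
A strategy $\sigma_i$ is a Borel probability measure on $[0,1]\times X_i$. We extend functions of actions or formats to lotteries by taking expectations. An equilibrium is a Nash equilibrium in these strategies.

We maintain one assumption, which says that no firm can shut out a cheaper rival completely.

\begin{assumption}\label{ass}
For each $i$ and each lottery $\mu$ on $X_j$, some $x\in X_i$ has $H_i(x,\mu)>0$.
\end{assumption}

\subsection{Comparability Markets}

The model of \citet{PS} is the following special case, which we call a \emph{comparability market}. Both firms have the same finite format set $X$, and each is the default for half of the consumers. A consumer whose default uses format $x$ compares it with a rival using format $y$ with probability $\pi(x,y)$. She switches if she compares and the rival is strictly cheaper. Dropping the firm subscripts,
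\[
H(x,y)=\frac{1+\pi(y,x)}2,\qquad T(x,y)=\frac12,\qquad L(x,y)=\frac{1-\pi(x,y)}2 .
\]
The structure $\pi:X\times X\to[0,1]$ is arbitrary, and Assumption~\ref{ass} always holds. We call $\pi$ \emph{order independent} if $\pi(x,y)=\pi(y,x)$ for all $x,y$. Let
\[
v=\max_{\mu}\min_x\pi(x,\mu)=\min_\lambda\max_y\pi(\lambda,y),
\]
where $\lambda$ and $\mu$ range over lotteries on $X$. This is the value of the game in which one firm hides from comparison and the other seeks it. Charging one with an optimal $\lambda$ guarantees the max-min profit $(1-v)/2$.

\subsection{Virtual Demand and ``Bids''}

Return to the general model. To a positive price $p$ we associate the \emph{bid}
\[
b=\frac1p-1\in[0,\infty),
\]
and we also write the action $(p,x)$ as $(b,x)$. The higher bid is the lower price. A firm with profit $u>0$ would need the \emph{virtual demand} $u/p=u(1+b)$ to earn the same profit at price $p$.

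\begin{lemma}[Virtual Demand]\label{lem:virtual}
Let $u_1,u_2>0$. A profile $(\sigma_1,\sigma_2)$ is an equilibrium with profits $(u_1,u_2)$ if and only if both prices are almost surely positive and
\begin{align}
&D_i((b,x),\sigma_j)\le u_i(1+b)\quad\text{for all } i,\ b\ge0,\ x\in X_i,\label{eq:IC}\\
&u_1(1+\E b_1)+u_2(1+\E b_2)\le 1.\label{eq:sum}
\end{align}
In that case \eqref{eq:sum} is an equality, \eqref{eq:IC} is an equality $\sigma_i$-almost surely, and $p_i\ge u_i$ almost surely.
\end{lemma}

\begin{proof}
In an equilibrium, $pD_i((p,x),\sigma_j)\le u_i$, with equality $\sigma_i$-almost surely. This gives $p_i\ge u_i$ and \eqref{eq:IC}. Integrating the equalities and using \eqref{eq:covered} gives equality in \eqref{eq:sum}.

Conversely, integrate \eqref{eq:IC} with respect to $\sigma_i$ and add over $i$. The left sides sum to one, so \eqref{eq:sum} forces almost sure equality in \eqref{eq:IC}. Firm $i$ thus earns $u_i$, and no action earns more.
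\end{proof}

Condition \eqref{eq:IC} describes an all-pay contest in which the prize is market share and firm $i$ pays $u_i$ per unit of bid. The next lemma uses the fact that shares depend on the bids only through their order. It does not require its two strategies to be best responses to each other.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $\sigma_1,\sigma_2$ have positive prices and finite mean bids. Suppose that $D_i((b,x),\sigma_j)\le r_i+s_ib$ for all $i,b,x$, where $s_i>0$. Then every increasing bijection $\varphi$ of $[0,\infty)$ satisfies
\begin{equation}\label{eq:phi}
1\le r_1+r_2+s_1\E\varphi(b_1)+s_2\E\varphi^{-1}(b_2).
\end{equation}
In particular,
\begin{equation}\label{eq:root}
1\le r_1+r_2+2\sqrt{s_1s_2\,\E b_1\,\E b_2}.
\end{equation}
\end{lemma}

\begin{proof}
The pair $(\varphi(b_1),b_2)$ is ordered in the same way as $(b_1,\varphi^{-1}(b_2))$, ties included. By \eqref{eq:covered},
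\[
D_1\big((\varphi(b_1),x_1),(b_2,x_2)\big)+D_2\big((\varphi^{-1}(b_2),x_2),(b_1,x_1)\big)=1.
\]
Take expectations under $\sigma_1\times\sigma_2$. The first term is firm 1's demand from a deviation against $\sigma_2$, and the second is firm 2's demand from a deviation against $\sigma_1$. The assumed bounds give \eqref{eq:phi}. For \eqref{eq:root}, set $\varphi(b)=kb$ and take the infimum over $k>0$.
\end{proof}

\section{Equilibrium Outcomes}\label{sec:unique}

We can now state the main result.

\begin{theorem}\label{thm:unique}
Under Assumption~\ref{ass}, an equilibrium exists and the following hold.
\begin{enumerate}
\item All equilibria yield the same profits $(u_1,u_2)$.
\item The set of equilibria is a product $\Eq_1\times\Eq_2$ of convex sets.
\item All strategies in $\Eq_i$ have the same price distribution.
\item Either both firms charge zero, or both profits are positive. In the latter case, firm $i$'s price distribution has a density $f_i$ on $(0,1)$, with $u_1f_1=u_2f_2$ and with $p^2f_i(p)$ nondecreasing in $p$.
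\end{enumerate}
\end{theorem}

Appendix~\ref{app:unique} proves existence. It also shows that if a firm earns zero in some equilibrium, then both firms charge zero in every equilibrium, and the theorem holds. So we may assume that all equilibrium profits are positive. We prove parts 1 and 2 here, and parts 3 and 4 in the same appendix.

\begin{proof}[Proof of parts 1 and 2]
Take an equilibrium $\sigma$ with profits $(u_1,u_2)$, and let $e_i=u_i\E b_i$. Lemma~\ref{lem:virtual} gives $u_1+u_2+e_1+e_2=1$, while \eqref{eq:root} gives $1\le u_1+u_2+2\sqrt{e_1e_2}$. Hence
\begin{equation}\label{eq:balance}
e_1=e_2=e,\qquad\text{where } 2e=1-u_1-u_2 .
\end{equation}

Let $\sigma'$ be another equilibrium, with corresponding quantities $u_1',u_2',e'$. Define
\[
A=1-u_1-u_2',\qquad A'=1-u_1'-u_2,\qquad \rho=\frac{u_1u_2'}{u_1'u_2}.
\]
Firm 1's demand against $\sigma_2$ is at most $u_1(1+b)$, and firm 2's demand against $\sigma_1'$ is at most $u_2'(1+b)$. We may therefore apply \eqref{eq:root} to the pair $(\sigma_1',\sigma_2)$, whose mean bids are $e'/u_1'$ and $e/u_2$. Doing the same for $(\sigma_1,\sigma_2')$, we obtain
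\begin{equation}\label{eq:cross}
A\le2\sqrt{\rho\, ee'},\qquad A'\le2\sqrt{ee'/\rho}.
\end{equation}
Since $A+A'=2(e+e')\ge0$, the numbers $A$ and $A'$ are not both negative. Thus \eqref{eq:cross} implies $AA'\le4ee'$. Substituting from \eqref{eq:balance} and expanding,
\[
0\ge AA'-4ee'=(u_1-u_1')(u_2-u_2').
\]
After exchanging $\sigma$ and $\sigma'$ if necessary, we have $u_1\ge u_1'$ and $u_2\le u_2'$. Then $\rho\ge1$, and \eqref{eq:cross} gives
\[
A'\le2\sqrt{ee'}\le e+e'=\frac{A+A'}2 .
\]
So $A'-A=(u_1-u_1')+(u_2'-u_2)\le0$. Both terms are nonnegative, so both vanish. This proves part 1.

Let $\Eq_i$ be the set of strategies $\sigma_i$ with positive prices such that $u_i\E b_i=e$ and $D_j((b,x),\sigma_i)\le u_j(1+b)$ for all $b,x$. This set is convex. Every equilibrium lies in $\Eq_1\times\Eq_2$ by \eqref{eq:balance} and part 1. Every element of $\Eq_1\times\Eq_2$ is an equilibrium by Lemma~\ref{lem:virtual}.
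\end{proof}

In words, the two cross deviations first show that the firms cannot rank two equilibria in the same strict order. They then show that the firms cannot disagree about the ranking either. Format choices need not be unique: when $\pi$ is constant, formats are irrelevant.

In a comparability market, exchanging the firms maps equilibria to equilibria. Hence the firms have a common profit $u$ and a common set $\Eq$ of equilibrium strategies, and $(\sigma,\sigma)$ is an equilibrium for each $\sigma\in\Eq$. Any statement about profits or price distributions in a symmetric equilibrium therefore holds in all equilibria.

\section{Equilibrium Prices and Profits}\label{sec:shape}

This section concerns comparability markets. If $v=1$, it is an equilibrium for both firms to charge zero and use the seeker's optimal lottery, so $u=0$. We therefore assume $v<1$, which gives $u\ge(1-v)/2>0$.

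\subsection{Price Bands}

With a single format and comparison probability $c\in(0,1)$, the equilibrium price density is $u/(cp^2)$. We allow $c$ to change finitely many times along the price range.

\begin{definition}[Band Distribution]\label{def:band}
Take $K\ge0$, numbers $0=c_0<c_1<\dots<c_K\le1$, and numbers $1\ge W_1>\dots>W_K>W_{K+1}=0$. Suppose that
\begin{equation}\label{eq:profit}
u=\frac12\Big(1-\sum_{k=1}^K(c_k-c_{k-1})W_k^2\Big)
\end{equation}
is positive. Set $p_0=1$ and $1/p_k=1/p_{k-1}+c_k(W_k-W_{k+1})/u$. The associated band distribution has mass $1-W_1$ at price one and density $u/(c_kp^2)$ on band $k$, the interval $(p_k,p_{k-1})$, for $k=1,\dots,K$.
\end{definition}

Band $k$ has probability $W_k-W_{k+1}$, so $W_k$ is the probability of a price below $p_{k-1}$.

\begin{theorem}\label{thm:bands}
\leavevmode
\begin{enumerate}
\item In every comparability market with $v<1$, the equilibrium price distribution is a band distribution with $K<2^{|X|}$, and profit is given by \eqref{eq:profit}. There is a symmetric equilibrium that uses a single format lottery $\lambda_k$ throughout band $k$, and $\pi(\lambda_k,\lambda_k)=c_k$.
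\item Every band distribution is the equilibrium price distribution of an order-independent comparability market with $K+1$ formats.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:bands}.

The number $c_k$ is the probability of a comparison when both prices lie in band $k$. The theorem says that it is higher in cheaper bands, even when the formats have no natural ranking by complexity. Part 2 shows that the model places no further restriction on prices, and that the number of bands is unbounded across markets.

For an example, let
\[
\pi=\frac1{10}\begin{pmatrix}1&3&5\\3&4&6\\5&6&10\end{pmatrix}.
\]
In equilibrium each format has probability $1/3$. The three formats are used on the bands $(\frac{21}{23},1)$, $(\frac{21}{31},\frac{21}{23})$ and $(\frac7{17},\frac{21}{31})$, respectively. Profit is $7/20$, whereas the max-min profit is $1/4$.\footnote{This is construction \eqref{eq:construct} with $(c_1,c_2,c_3)=(0.1,0.4,1)$ and $(W_1,W_2,W_3)=(1,2/3,1/3)$, after deleting the unused format $0$.}

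\subsection{Computing Profit}

Profit can be computed without searching for the bands. Fix an integer $N\ge1$. For a probability vector $w=(w_{kx})$ indexed by $k=1,\dots,N$ and $x\in X$, let $\tau_w$ be the following strategy. With probability $w_{kx}$, it uses format $x$ and a bid drawn uniformly from $(\frac{k-1}N,\frac kN)$. Consider the linear program
\begin{equation}\label{eq:lp}
\min_{r,w}\ r+\E_{\tau_w}b\quad\text{subject to}\quad D\big((\tfrac kN,x),\tau_w\big)\le r+\tfrac kN\quad(0\le k\le N,\ x\in X).
\end{equation}

\begin{proposition}\label{prop:lp}
Every solution of \eqref{eq:lp} satisfies $\big|u-(\frac12-\E_{\tau_w}b)\big|\le2/\sqrt N$. Hence, for rational $\pi$, profit can be computed within $\varepsilon$ in time polynomial in $1/\varepsilon$ and the size of $\pi$.
\end{proposition}

The proof is in Appendix~\ref{app:other}.

\subsection{Bounds on Profit}

A regulator may know that a firm can enforce comparison with probability $v$, without knowing the whole structure. The next result gives the highest and lowest profit consistent with this information. The lower bound is the max-min profit of \citet{PS}.

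\begin{theorem}\label{thm:bounds}
In every comparability market,
\[
\frac{1-v}2\le u\le\frac{\sqrt{1-v^2}}2 .
\]
If $\pi$ is order independent, then
\[
u\le\frac{1-v+\sqrt{(1-v)(1+3v)}}4 .
\]
For every $v$, each bound is attained in its class by a structure with at most four formats.
\end{theorem}

The proof is in Appendix~\ref{app:other}.

As $v\to1$, the max-min profit is of order $1-v$, but both upper bounds are of order $\sqrt{1-v}$. Intuitively, a firm with a high price avoids the format that invites comparison, because comparison also exposes its own consumers. In the extremal structures that format is available but goes unused, and a small imperfection in it supports a large markup.

\section{Discussions}\label{sec:disc}

\subsection{More Than Two Firms}

Let $n\ge3$ firms share a comparability structure with $v<1$. Each consumer has a uniformly drawn default and one alternative, drawn uniformly from the other firms. She chooses between the two as in the duopoly. Firm $i$'s demand is then $\frac2nD(a_i,\tau_i)$, where
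\[
\tau_i=\frac1{n-1}\sum_{j\ne i}\sigma_j
\]
is the average strategy of its rivals. Let $u$ and $\Eq$ refer to the duopoly.

\begin{theorem}\label{thm:n}
A profile is an equilibrium of the $n$-firm game if and only if $\tau_i\in\Eq$ for all $i$. In every equilibrium, each firm earns $2u/n$ and has the duopoly price distribution.
\end{theorem}

The proof is in Appendix~\ref{app:other}.

Uniqueness can fail when a consumer may compare three prices. Take three firms and $X=\mathbb Z/3\mathbb Z$. Let $\pi(x,y)=0$ if $y=x+1$, and $\pi(x,y)=1$ otherwise. A consumer with default $i$ considers $i$ and every rival $j$ with $\pi(x_i,x_j)=1$. She buys from a cheapest firm among these.

In one equilibrium the firms use three different formats and charge zero. A firm that raises its price is compared with at least one rival, whatever its format, and sells nothing.

In another equilibrium each firm draws its format uniformly, and independently draws its price from an atomless distribution $F$. At a price with $F(p)=t$, every format yields the demand
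\[
\frac13\Big(1-\frac{2t}3\Big)^2+\frac23\cdot\frac23(1-t)\Big(1-\frac{2t}3\Big)=\frac{(3-2t)(7-6t)}{27}.
\]
Define $F$ on $[1/21,1]$ by $p\,(3-2F(p))(7-6F(p))=1$. Every price in this interval earns $1/27$, and lower prices earn less. So the same market has equilibria with profits $0$ and $1/27$.

\subsection{Demand and Costs}

Unit demand and zero cost are normalizations. Suppose that the firms have a common marginal cost, and that profit per customer rises continuously and strictly from zero over the feasible prices. Relabeling each price by its normalized profit per customer gives our model, as in \citet{AV} and \citet{AW}. The argument does not cover unequal marginal costs, because the two virtual demands are then not affine in a common bid.

Condition \eqref{eq:covered} cannot be dropped. Suppose that, regardless of prices, each firm sells $1/2$ if both use one format, $1/4$ if both use another, and nothing if their formats differ. Then there are equilibria with profits $1/2$ and $1/4$.

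\appendix

\section{Existence and Uniqueness}\label{app:unique}

\subsection{Existence}

We use Theorem 1 of \citet{MP} together with Proposition 5.1 and Corollary 5.2 of \citet{Reny}. They imply that a two-player game with compact metric action sets and bounded Borel payoffs has a mixed equilibrium under two conditions.
\begin{itemize}
\item The sum of payoffs is upper semicontinuous.
\item For each $i$, $a_i$ and $\varepsilon>0$ there is an action $a_i'$ with this property: every $a_j$ has a neighborhood against which $a_i'$ earns at least the payoff at $(a_i,a_j)$ minus $\varepsilon$.
\end{itemize}

The sum of profits is $p_2+(p_1-p_2)D_1$. It is continuous, since $D_1$ is bounded and is continuous where $p_1\ne p_2$. For the second condition, let $a_i=(p,x)$. If $p\le\varepsilon/2$, take $a_i'=a_i$. Otherwise take $a_i'=(p-\varepsilon/2,x)$. If $p_j\ge p$, this action obtains $H_i$ against all actions near $a_j$. If $p_j<p$, it obtains at least $L_i$. Continuity of $H_i$ and $L_i$ gives the condition.

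\subsection{Zero Profits}

\begin{lemma}\label{lem:zero}
If a firm earns zero in some equilibrium, then both firms charge zero almost surely in every equilibrium.
\end{lemma}

\begin{proof}
Let $\sigma$ be an equilibrium in which, say, $u_1=0$. Let $\mu_i$ be the format marginal of $\sigma_i$. Firm 1's demand against $\sigma_2$ is zero at every positive price. If $u_2>0$, then $p_2\ge u_2$ almost surely. Considering a price in $(0,u_2)$ gives $H_1(x,\mu_2)=0$ for all $x$, contrary to Assumption~\ref{ass}. Hence in any equilibrium the profits are both zero or both positive.

Since $L_i\le D_i$ and both profits in $\sigma$ are zero, $L_i(x,\mu_j)=0$ for all $x$ and both $i$. By \eqref{eq:covered}, $H_j(\mu_j,x)=1$ for all $x$. In any equilibrium $\sigma'$, the deviation to price $p$ with lottery $\mu_j$ therefore shows that
\begin{equation}\label{eq:undercut}
u_j'\ge p\Pr(p_i'>p)\qquad\text{for all }p\in(0,1].
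\end{equation}
If both profits in $\sigma'$ are zero, this forces both prices to be zero.

Suppose instead that both are positive. Since $p_i'\ge u_i'$ almost surely, letting $p\uparrow u_i'$ in \eqref{eq:undercut} gives $u_j'\ge u_i'$. So both profits equal some $\ell>0$. The probability that $\ell/p_i'\ge t$ is one for $t\le\ell$. By \eqref{eq:undercut}, it is at least $1-t$ for $t\in(\ell,1]$. Thus
\[
\E[\ell/p_i']\ge\ell+\frac{(1-\ell)^2}2>\frac12
\]
for both firms, contradicting \eqref{eq:sum}.
\end{proof}

In this case, let $\Eq_i$ be the set of strategies that charge zero and against which the rival cannot earn a positive profit. It is convex, and the equilibria are exactly the elements of $\Eq_1\times\Eq_2$. This proves Theorem~\ref{thm:unique} when a profit is zero.

\subsection{Proof of Theorem~\ref{thm:unique}, Parts 3 and 4}

Fix an equilibrium with positive profits. Let $\nu_i$ be $u_i$ times the distribution of $b_i$. Subtracting the equality in \eqref{eq:sum} from \eqref{eq:phi} gives
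\begin{equation}\label{eq:variation}
\int(\varphi(b)-b)\,d\nu_1+\int(\varphi^{-1}(b)-b)\,d\nu_2\ge0
\end{equation}
for every increasing bijection $\varphi$ of $[0,\infty)$.

\textbf{Step 1. The measures agree on $(0,\infty)$.} Let $\psi$ be smooth with compact support in $(0,\infty)$. For small $|\varepsilon|$, the map $\varphi(b)=b+\varepsilon\psi(b)$ is an increasing bijection, and $\varphi^{-1}(b)=b-\varepsilon\psi(b)+O(\varepsilon^2)$ uniformly in $b$. Using both signs of $\varepsilon$ in \eqref{eq:variation} gives $\int\psi\,d\nu_1=\int\psi\,d\nu_2$. So $\nu_1$ and $\nu_2$ restrict to the same measure $\nu$ on $(0,\infty)$.

The total mass of $\nu_i$ is $u_i$, so $\sigma_j$ determines firm $i$'s bid distribution. By part 2, every strategy in $\Eq_i$ forms an equilibrium with the same $\sigma_j$. This proves part 3.

\textbf{Step 2. The distribution function is concave.} Fix $0\le\alpha<\beta$. Let $\varphi_n$ be the identity outside $[\alpha,\beta]$, and on that interval let
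\[
\varphi_n(b)=\alpha+(\beta-\alpha)\Big(\frac{b-\alpha}{\beta-\alpha}\Big)^n .
\]
On $(\alpha,\beta)$ we have $\varphi_n\to\alpha$ and $\varphi_n^{-1}\to\beta$. By \eqref{eq:variation} and bounded convergence,
\begin{equation}\label{eq:mid}
\int_{(\alpha,\beta)}(\alpha+\beta-2b)\,d\nu\ge0 .
\end{equation}
This rules out an atom at any $b_0>0$. Indeed, on $(b_0-2\delta,b_0+\delta)$ the atom would contribute $-\delta\nu(\{b_0\})$, while the rest contributes $o(\delta)$ as $\delta\to0$.

Hence $G(b)=\nu((0,b])$ is continuous on $[0,\infty)$. Integration by parts turns \eqref{eq:mid} into
\[
\int_\alpha^\beta G(b)\,db\ge(\beta-\alpha)\frac{G(\alpha)+G(\beta)}2 .
\]
If $G$ fell below one of its chords, a maximal open interval on which it lies below that chord would violate this inequality. So $G$ is concave, and $\nu$ has a nonincreasing density $g$. Changing variables gives $u_ip^2f_i(p)=g(1/p-1)$, which proves part 4. \qed

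\section{Band Distributions}\label{app:bands}

In terms of bids, a band distribution has constant density $u/c_k$ on band $k$. For any distribution of this form, whether or not \eqref{eq:profit} holds, integrating $\Pr(b>t)$ band by band gives
\begin{equation}\label{eq:mean}
u\,\E b=\frac12\sum_{k=1}^Kc_k(W_k^2-W_{k+1}^2)=\frac12\sum_{k=1}^K(c_k-c_{k-1})W_k^2 .
\end{equation}
So \eqref{eq:profit} is equivalent to $2u(1+\E b)=1$, which is equality in \eqref{eq:sum}.

\subsection{Proof of Theorem~\ref{thm:bands}, Part 1}

Take $\sigma\in\Eq$. By Theorem~\ref{thm:unique}, its bid distribution has a nonincreasing density $g$ on $(0,\infty)$, and its support is bounded. Write $g=\sum_xg_x$, where $g_x$ is the density of bids made with format $x$. Let $d_x(b)=D((b,x),\sigma)$ for $b>0$. This function is absolutely continuous, and almost everywhere
\[
d_x'(b)=\sum_yB(x,y)g_y(b),\qquad B(x,y)=H(x,y)-L(x,y)=\frac{\pi(x,y)+\pi(y,x)}2 .
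\]
The matrix $B$ is symmetric, even if $\pi$ is not.

\textbf{Step 1. There are finitely many bands.} By Lemma~\ref{lem:virtual}, $d_x(b)\le u(1+b)$, with equality at almost every $b$ for which $g_x(b)>0$. Where equality holds and $d_x$ is differentiable, its derivative is $u$. So, outside a null set,
\begin{equation}\label{eq:foc}
\sum_yB(x,y)g_y(b)=u\qquad\text{whenever }g_x(b)>0 .
\end{equation}
Suppose that $b$ and $b'$ lie outside this null set and that the vectors $(g_x(b))_x$ and $(g_x(b'))_x$ have the same support. By \eqref{eq:foc} and the symmetry of $B$,
\[
u\,g(b)=\sum_{x,y}g_x(b)B(x,y)g_y(b')=u\,g(b').
\]
Thus $g$ takes at most $2^{|X|}-1$ positive values outside a null set. Being nonincreasing, it is almost everywhere a step function. It takes values $\gamma_1>\dots>\gamma_K>0$ on consecutive intervals starting at zero, and it vanishes afterwards. These intervals are the bands.

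\textbf{Step 2. Formats can be averaged within bands.} Replace each $g_x$ on band $k$ by its average $\gamma_k\lambda_k(x)$, and keep any atom at zero unchanged. The new strategy $\bar\sigma$ has the same bid distribution. It leaves each $d_x$ unchanged at the endpoints of the bands, where at zero we take the right limit. Against $\bar\sigma$, demand is affine on each band and constant after the last. It is therefore at most $u(1+b)$ for all $b>0$. The bound also holds at $b=0$, since $T\le H$. By Lemma~\ref{lem:virtual}, $(\bar\sigma,\bar\sigma)$ is an equilibrium.

Apply \eqref{eq:foc} to $\bar\sigma$ and average over $x$ with weights $\lambda_k(x)$. This gives $\gamma_k\pi(\lambda_k,\lambda_k)=u$. Hence the numbers $c_k=\pi(\lambda_k,\lambda_k)=u/\gamma_k$ lie in $(0,1]$ and are strictly increasing. Formula \eqref{eq:profit} follows from \eqref{eq:mean}. \qed

\subsection{Proof of Theorem~\ref{thm:bands}, Part 2}

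Fix a band distribution and write $\Delta_h=c_h-c_{h-1}$. On $X=\{0,\dots,K\}$ define
\begin{equation}\label{eq:construct}
\pi(k,l)=\pi(l,k)=c_k+\sum_{h=k+1}^l\Delta_hW_h\qquad(k\le l).
\end{equation}
These entries lie in $[0,1]$. Let $\sigma$ draw its price from the given distribution, and use format $k$ on band $k$ and format $0$ at price one.

We have $\pi=\sum_{h=1}^K\Delta_h\pi^h$, where $\pi^h(k,l)$ is $0$ if both formats are below $h$, is $1$ if both are at least $h$, and is $W_h$ otherwise. The quantity $2D-1$ is linear in $\pi$, so we compute it for each $\pi^h$.

Fix a bid $b>0$, and let $t\in[0,W_1]$ be the probability that a rival playing $\sigma$ is cheaper. That rival uses a format of at least $h$ exactly on the cheapest fraction $W_h$ of its prices. Under $\pi^h$, format $k$ therefore gives
\[
2D-1=
\begin{cases}
-W_h^2+2W_h(W_h-t)^+, & k<h,\\
-W_h^2+2(W_h-t)^+-2W_h(t-W_h)^+, & k\ge h.
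\end{cases}
\]
Both expressions are at most $-W_h^2+2(W_h-t)^+$. Summing with weights $\Delta_h$ and using \eqref{eq:profit},
\begin{equation}\label{eq:envelope}
D((b,k),\sigma)\le u+\sum_{h=1}^K\Delta_h(W_h-t)^+\le u(1+b).
\end{equation}
For the last inequality, view the sum as a function of $b$. It tends to zero as $b\downarrow0$. On band $l$ its derivative is $(\Delta_1+\dots+\Delta_l)u/c_l=u$, and after the last band it is constant.

The bound extends to $b=0$ because $T\le H$. By \eqref{eq:mean} and Lemma~\ref{lem:virtual}, $(\sigma,\sigma)$ is an equilibrium with profit $u$. By Theorem~\ref{thm:unique}, all equilibria have this price distribution. \qed

\section{Proofs of the Remaining Results}\label{app:other}

\subsection{Proof of Proposition~\ref{prop:lp}}

Take a strategy in $\Eq$ and multiply its bids by $u$. The resulting strategy $\tau$ has bids in $[0,1]$, no atom at a positive bid, and mean bid $e=\frac12-u$. It satisfies $D((b,x),\tau)\le u+b$ for all $b,x$.

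For each format, spread the mass of $\tau$ uniformly within each cell $(\frac{k-1}N,\frac kN)$, assigning any atom at zero to the first cell. Demand is unchanged at the positive grid points and weakly lower at zero. The mean bid rises by at most $1/(2N)$. With $r=u$ this is a feasible point, so the value of \eqref{eq:lp} is at most $\frac12+\frac1{2N}$.

Let $(r,w)$ be a solution and put $e'=\E_{\tau_w}b$. Demand against $\tau_w$ is affine on each closed cell and constant for $b\ge1$. So it is at most $r+b$ for all $b\ge0$. Applying \eqref{eq:root} to $\tau$ and $\tau_w$ gives $1\le u+r+2\sqrt{ee'}$. Therefore
\[
(\sqrt e-\sqrt{e'})^2\le r+e'-\frac12\le\frac1{2N}.
\]
Since $e\le1/2$, it follows that $|e-e'|\le1/\sqrt N+1/(2N)\le2/\sqrt N$. The program has $O(N|X|)$ variables and constraints, which gives the running time. \qed

\subsection{Proof of Theorem~\ref{thm:bounds}}

The lower bound is the max-min profit, and it is attained by $\pi\equiv v$. For $v\in\{0,1\}$, profit equals $(1-v)/2$ and all the bounds coincide. Let $0<v<1$ and put $m=1-2u$. Then $0\le m\le v$.

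\textbf{Step 1. Upper bounds.} Take $\sigma\in\Eq$. Let $p(t)$, $t\in(0,1)$, be its price quantile function, and let $\lambda(t)$ be the format lottery conditional on the price $p(t)$. Put $M(t)=2u/p(t)-1$. Then $M\ge-m$, and $\int_0^1M=0$ by Lemma~\ref{lem:virtual}.

Let $\mu$ be an optimal lottery for the seeker, so that $\pi(x,\mu)\ge v$ for all $x$. A firm that uses $\mu$ and prices just below $p(t)$ obtains $H$ against quantiles above $t$, and at least $L$ against the others. Letting its price rise to $p(t)$ in \eqref{eq:IC} gives
\[
M(t)\ge\eta(t):=\int_t^1\pi(\lambda(s),\mu)\,ds-\int_0^t\pi(\mu,\lambda(s))\,ds .
\]
Consequently, for every $\zeta\in[0,1]$,
\begin{equation}\label{eq:area}
m=\int_0^1(M+m)\,dt\ge\int_0^\zeta(\eta+m)\,dt .
\end{equation}

In general $\eta(t)\ge v-(1+v)t$. Taking $\zeta=(v+m)/(1+v)$ in \eqref{eq:area} gives
\begin{equation}\label{eq:q1}
m\ge\frac{(v+m)^2}{2(1+v)} .
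\end{equation}
This rearranges to $(1-m)^2\le1-v^2$, the first upper bound.

Now let $\pi$ be order independent. Both integrands in $\eta$ equal one function $q(s)\in[v,1]$. Put $z=(v+m)/(1+3v)$, and note that $2z\le1$. Then
\begin{align*}
\int_0^{2z}\eta\,dt&=\int_0^{2z}2(s-z)q(s)\,ds+2z\int_{2z}^1q(s)\,ds\\
&\ge-z^2+vz^2+2z(1-2z)v=2zv-(1+3v)z^2 .
\end{align*}
Taking $\zeta=2z$ in \eqref{eq:area} gives
\begin{equation}\label{eq:q2}
m\ge\frac{(v+m)^2}{1+3v},
\end{equation}
or $m^2-(1+v)m+v^2\le0$. So $m\ge\frac12\big(1+v-\sqrt{(1-v)(1+3v)}\big)$, which is the second upper bound.

\textbf{Step 2. The general bound is attained.} Let $m=1-\sqrt{1-v^2}$. Then $m\le v$, and \eqref{eq:q1} is an equality. Use \eqref{eq:construct} with $K=1$, $c_1=(1+v)/2$ and $W_1=(v+m)/(1+v)$. The resulting profit is $(1-m)/2$.

Add a format $*$, with $\pi(x,*)=v$ for all $x$ and $\pi(*,x)=1$ for $x\ne*$. In the notation of \eqref{eq:envelope}, using it at a positive bid gives
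\[
2D-1=v(1-t)-t=-m+2c_1(W_1-t).
\]
So \eqref{eq:envelope} holds for the new format, and the equilibrium survives. The seeker guarantees $v$ with $*$. The hider concedes at most $v$ with format $0$, since $\pi(0,0)=0$ and $\pi(0,1)=(v+m)/2\le v$. The value of the enlarged structure is therefore $v$.

\textbf{Step 3. The order-independent bound is attained.} Let $m$ be the smaller root of $m^2-(1+v)m+v^2$. The larger root is at least $(1+v)/2$, so $m\le2v^2/(1+v)\le v$. With $z$ as above, use \eqref{eq:construct} with $K=2$, $(c_1,c_2)=(v,1)$ and $(W_1,W_2)=(2z,z)$. Since \eqref{eq:q2} is an equality, $\sum_h\Delta_hW_h^2=(1+3v)z^2=m$, and profit is $(1-m)/2$.

Add a format $*$, whose comparison probability in either direction is $v$ with formats $0$ and $1$, and one with formats $2$ and $*$. Using it at a positive bid gives
\[
2D-1=-m+2v(2z-t)+2(1-v)(z-t)^+ .
\]
Again \eqref{eq:envelope} holds and the equilibrium survives. The seeker guarantees $v$ with $*$. For the hider's format $0$, we have $\pi(0,1)=2vz\le v$ and $\pi(0,2)=(1+v)z\le v$, the latter because $(1+v)m\le2v^2$. So the value is $v$. \qed

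\subsection{Proof of Theorem~\ref{thm:n}}

Multiply all payoffs by $n/2$, so that firm $i$ earns $pD(a_i,\tau_i)$. For any profile,
\begin{equation}\label{eq:nid}
\sum_iD(\sigma_i,\tau_i)=\frac n2,\qquad \sigma_i=\sum_k\tau_k-(n-1)\tau_i .
\end{equation}

Suppose first that $\tau_i\in\Eq$ for all $i$. By the second identity and Theorem~\ref{thm:unique}, each $\sigma_i$ has the duopoly price distribution. Integrating $D((b,x),\tau_i)\le u(1+b)$ gives $D(\sigma_i,\tau_i)\le1/2$. By the first identity, all these inequalities are equalities. So each firm earns $u$ and has no profitable deviation.

Conversely, take an equilibrium with scaled profits $u_i$. They are at least $(1-v)/2>0$. Let $\bar u$ be their average, let $\beta_i$ be the mean bid under $\tau_i$, and put $\theta_i=n\bar u-(n-1)u_i$.

\textbf{Step 1. The weights $\theta_i$ are nonnegative.} Let $a=(p,x)$ be a best response of firm $i$. Since $\sum_k\tau_k=\sum_k\sigma_k$,
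\[
n\bar u\ge p\sum_kD(a,\tau_k)=p\sum_kD(a,\sigma_k)\ge(n-1)\,p\,D(a,\tau_i)=(n-1)u_i .
\]

\textbf{Step 2. Profits are equal.} As in Lemma~\ref{lem:virtual}, $D(\sigma_i,\tau_i)=u_i(1+\E_{\sigma_i}b)$. The two identities in \eqref{eq:nid} then give
\begin{equation}\label{eq:ntotal}
\sum_i\theta_i\beta_i=\sum_iu_i\,\E_{\sigma_i}b=n\Big(\frac12-\bar u\Big).
\end{equation}
Let $\sigma^*\in\Eq$ and $e=\frac12-u$, so that $\sigma^*$ has mean bid $e/u$. Apply \eqref{eq:phi} to the pair $(\sigma^*,\tau_i)$ with $\varphi(b)=ub/\bar u$. This gives $1\le u_i+u+eu_i/\bar u+\bar u\beta_i$, or
\begin{equation}\label{eq:neach}
\bar u\beta_i\ge\frac12-\bar u-\Big(1+\frac e{\bar u}\Big)(u_i-\bar u).
\end{equation}
Multiply by $\theta_i=\bar u-(n-1)(u_i-\bar u)\ge0$ and sum over $i$:
\[
\bar u\sum_i\theta_i\beta_i\ge n\bar u\Big(\frac12-\bar u\Big)+(n-1)\Big(1+\frac e{\bar u}\Big)\sum_i(u_i-\bar u)^2 .
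\]
Comparing with \eqref{eq:ntotal} shows that $u_i=\bar u$ for all $i$.

\textbf{Step 3. Each $\tau_i$ is a duopoly equilibrium strategy.} Now $\theta_i=\bar u>0$, so \eqref{eq:ntotal} forces equality in \eqref{eq:neach} for every $i$. That is, $2\bar u(1+\beta_i)=1$. Also $D((b,x),\tau_i)\le\bar u(1+b)$ for all $b,x$. By Lemma~\ref{lem:virtual}, $(\tau_i,\tau_i)$ is a duopoly equilibrium with profit $\bar u$. Theorem~\ref{thm:unique} gives $\bar u=u$ and $\tau_i\in\Eq$. \qed

\begin{thebibliography}{99}

\bibitem[Albrecht and Whitmeyer(2026)]{AW}
Albrecht, B.~C., and M.~Whitmeyer. 2026. ``Pass-through with Price Dispersion.'' arXiv:2601.17964.

\bibitem[Armstrong and Vickers(2022)]{AV}
Armstrong, M., and J.~Vickers. 2022. ``Patterns of Competitive Interaction.'' \emph{Econometrica} 90: 153--191.

\bibitem[Baye et~al.(1996)]{BKV}
Baye, M.~R., D.~Kovenock, and C.~G. de~Vries. 1996. ``The All-Pay Auction with Complete Information.'' \emph{Economic Theory} 8: 291--305.

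\bibitem[Carlin(2009)]{Carlin}
Carlin, B.~I. 2009. ``Strategic Price Complexity in Retail Financial Markets.'' \emph{Journal of Financial Economics} 91: 278--287.

\bibitem[Chen et~al.(2025)]{CHL}
Chen, X., J.~Huang, and Y.~Lian. 2025. ``The Limits of Search Algorithms.'' arXiv:2503.03497.

\bibitem[Chioveanu and Zhou(2013)]{CZ}
Chioveanu, I., and J.~Zhou. 2013. ``Price Competition with Consumer Confusion.'' \emph{Management Science} 59: 2450--2469.

\bibitem[Johnen and Ronayne(2021)]{JR}
Johnen, J., and D.~Ronayne. 2021. ``The Only Dance in Town: Unique Equilibrium in a Generalized Model of Price Competition.'' \emph{Journal of Industrial Economics} 69: 595--614.

\bibitem[Klumpp and Polborn(2006)]{KP}
Klumpp, T., and M.~K. Polborn. 2006. ``Primaries and the New Hampshire Effect.'' \emph{Journal of Public Economics} 90: 1073--1114.

\bibitem[Kuang and Lu(2026)]{KL}
Kuang, Z., and J.~Lu. 2026. ``Equilibrium Architecture in Multi-Battle Contests with Count-Dependent Prizes.'' arXiv:2609.02031.

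\bibitem[Monteiro and Page(2007)]{MP}
Monteiro, P.~K., and F.~H. Page. 2007. ``Uniform Payoff Security and Nash Equilibrium in Compact Games.'' \emph{Journal of Economic Theory} 134: 566--575.

\bibitem[Moulin and Vial(1978)]{MV}
Moulin, H., and J.-P. Vial. 1978. ``Strategically Zero-Sum Games: The Class of Games Whose Completely Mixed Equilibria Cannot Be Improved Upon.'' \emph{International Journal of Game Theory} 7: 201--221.

\bibitem[Narasimhan(1988)]{Narasimhan}
Narasimhan, C. 1988. ``Competitive Promotional Strategies.'' \emph{Journal of Business} 61: 427--449.

\bibitem[Piccione and Spiegler(2012)]{PS}
Piccione, M., and R.~Spiegler. 2012. ``Price Competition under Limited Comparability.'' \emph{Quarterly Journal of Economics} 127: 97--135.

\bibitem[Reny(1999)]{Reny}
Reny, P.~J. 1999. ``On the Existence of Pure and Mixed Strategy Nash Equilibria in Discontinuous Games.'' \emph{Econometrica} 67: 1029--1056.

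\bibitem[Spiegler(2014)]{Spiegler14}
Spiegler, R. 2014. ``Competitive Framing.'' \emph{American Economic Journal: Microeconomics} 6(3): 35--58.

\bibitem[Spiegler(2016)]{Spiegler16}
Spiegler, R. 2016. ``Choice Complexity and Market Competition.'' \emph{Annual Review of Economics} 8: 1--25.

\bibitem[Varian(1980)]{Varian}
Varian, H.~R. 1980. ``A Model of Sales.'' \emph{American Economic Review} 70: 651--659.

\end{thebibliography}

\end{document}
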